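\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Monotone semifree circle actions with two dimensional extrema]
{A short classification of six dimensional monotone semifree circle actions
with two dimensional extrema}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
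Cho proved that a closed monotone symplectic six-manifold with a semifree
Hamiltonian circle action, whose two extremal fixed components are surfaces, is
equivariantly symplectomorphic to a Fano threefold, and that 21 types occur. We
give a short proof. The manifold is encoded by two conic bundle structures on
one del Pezzo surface. A gluing argument shows that this datum determines the
manifold, one construction produces all the Fano threefolds, and the count
reduces to elementary geometry of the surface.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A smooth projective variety is \emph{Fano} if its anticanonical bundle is ample.
It then carries a K\"ahler form representing its first Chern class. A symplectic
manifold $(M,\omega)$ is \emph{monotone} if $c_1(TM)$ is a positive multiple of
$[\omega]$, and one may ask how far this condition is from the Fano condition.
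Fine and Panov \cite{FP} conjectured that in dimension six a Hamiltonian circle
action forces a closed monotone manifold to be diffeomorphic to a Fano threefold.
Cho studied the following stronger form.

\begin{conjecture}[see {\cite[Conjecture 1.1]{C2}}]
Every closed monotone symplectic six-manifold with an effective Hamiltonian
circle action is equivariantly symplectomorphic to a K\"ahler manifold with a
holomorphic circle action.
\end{conjecture}

An action is \emph{semifree} if every point is either fixed or has trivial
stabilizer. Cho treated semifree actions with an isolated extremum in \cite{C1},
and those with two dimensional extrema in \cite{C2}. We give a new proof of the
main theorem of \cite{C2}. All manifolds below are connected unless we say
otherwise, and $\omega$ is scaled so that $c_1(TM)=[\omega]$.

\begin{theorem}[{\cite[Theorem 1.2]{C2}}]\label{main}
Let $(M,\omega)$ be a closed monotone symplectic six-manifold with a semifree
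Hamiltonian circle action whose minimal and maximal fixed components have
dimension two. Then $(M,\omega)$ is equivariantly symplectomorphic to a Fano
threefold with a K\"ahler form and a holomorphic Hamiltonian circle action.
Up to equivariant symplectomorphism and reversal of the action, there are exactly
$21$ such manifolds.
\end{theorem}

Identifying an action with its reverse is the convention of
\cite[Section 4]{C2}. Without it the number is $29$.

The proof in \cite{C2} lists the possible fixed point data case by case, finds a
Fano threefold for each entry, and concludes with a uniqueness theorem of
Gonzalez \cite{G}. Kessler and Wardenski \cite{KW1} showed that this theorem is
false as stated and proved a corrected version which suffices for Cho's
application; see also \cite{KW2}. To our knowledge, the existing complete proof
is the combination of \cite{C2} and \cite{KW1}. We use no result from these
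papers or from \cite{G}, and we need neither the localization formula nor the
classification of Fano threefolds. Our main inputs are the wall-crossing theorem
of Guillemin and Sternberg and two facts about rational four-manifolds
(Theorems \ref{GS} and \ref{rational}). The existing proof relies on these too.

\subsection{Summary of the classification}

The reduced space at level zero is a del Pezzo surface $S$ of degree $8-m$ with
$m\le3$. Flowing down to the minimum and up to the maximum gives two conic bundle
structures on $S$, with fiber classes $F_-$ and $F_+$. Six types have $F_-=F_+$.
For the other fifteen, $S$ is a blow-up of $\p^1\times\p^1$, and the fixed curve
at level zero comes from a curve of bidegree at most $(1,1)$. The lists, with the
labels of \cite{C2}, are in Theorems \ref{caseI} and \ref{caseII}.

\subsection{Outline of the proof of Theorem \ref{main}}

We attach to $M$ a datum $\D(M)$, consisting of $H^2(S;\Z)$ with some
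distinguished classes and the areas of the two extrema. It is a variant of Cho's
topological fixed point data. The proof has three steps.
\begin{itemize}
\item \textbf{(Step 1)} The datum determines $M$. We build a map near each level
separately and join these maps at regular levels, so a given map never has to be
extended across a critical level.
\item \textbf{(Step 2)} Every datum is realized by a Fano threefold, obtained from
a $\p^1$-bundle over $S$ by blowing up and down. Together with Step 1 this proves
the first assertion of the theorem without any list.
\item \textbf{(Step 3)} We count the data.
\end{itemize}

Several ideas come from earlier work. Gluing slices by means of the connectedness
of symplectomorphism groups is the method of McDuff \cite{McD3}, Gonzalez
\cite{G}, and Kessler and Wardenski \cite{KW1}. Our good maps are in the spirit of
the almost symplectic diffeomorphisms of \cite{KW1}. Lemma \ref{spheres} is a
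version of the usual isotopy argument for symplectic spheres \cite{McD1,LW}.
Building a $\C^*$-variety from a $\p^1$-bundle by flips follows the pattern of
\cite{ORSW}.

Section \ref{secB} collects the background and Section \ref{secD} defines the
datum. Steps 1 and 2 occupy Sections \ref{secG} and \ref{secF}, and Step 3
occupies Sections \ref{secI} and \ref{secII}. Section \ref{secM} assembles the
proof.

\section{Background}\label{secB}

From now on $M$ is as in Theorem \ref{main}. We take $S^1=\R/\Z$, so that the
action of weight one on $\C$ has moment map $\pi|z|^2$. On a closed oriented
four-manifold we identify $H_2$ with $H^2$.

\subsection{Monotone symplectic manifolds}

The kernel of $H^2_{S^1}(M;\R)\to H^2(M;\R)$ is $H^2(BS^1;\R)$. Hence there is a
unique moment map $H$ for which the equivariant class of $(\omega,H)$ is the
equivariant first Chern class. Write $M_t=H^{-1}(t)/S^1$, let $\omega_t$ be the
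reduced form, and let $Z_t$ be the fixed set at level $t$.

Restricting to a fixed point shows that the value of $H$ there is minus the sum of
the weights. The weights lie in $\{0,\pm1\}$, and a moment map has only one local
minimum and one local maximum, both connected. So the fixed components are as
follows; $Z_0$ and $Z_{\pm1}$ may be empty or disconnected.
\[
\begin{array}{c|ccccc}
\text{level}&-2&-1&0&1&2\\ \hline
\text{weights}&(1,1,0)&(1,1,-1)&(1,0,-1)&(1,-1,-1)&(0,-1,-1)\\
\text{dimension}&2&0&2&0&2
\end{array}
\]
Over a regular level, $TM$ is the sum of the pull-back of $TM_t$ and a trivial
line bundle. Restricting the same equality of classes to that level gives
\begin{equation}\label{DH}
[\omega_t]=c_1(M_t)-t\,e_t,
\end{equation}
where $e_t$ is the Euler class of the circle bundle $P_t=H^{-1}(t)\to M_t$.
Reversing the action replaces $H$ by $-H$.

\subsection{Topology of reduced spaces}\label{models}

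Near a fixed component $C$ at level $c$ we fix a standard model. This is a
neighborhood of the zero section in a sum $N^-\oplus N^+$ of Hermitian bundles
over $C$, of weights $-1$ and $1$, with its standard symplectic form and
\[
H(w,z)=c+\pi(|z|^2-|w|^2).
\]
For $t$ near $\pm2$, the space $M_t$ is therefore a projective line bundle over
$Z_{\pm2}$.

If $c\in\{-1,0\}$, then $N^-$ is a line bundle. Near $C$ we parametrize
$H^{-1}(c)$ by $w=|z|\theta$, where $\theta$ is a unit vector in $N^-$. Using
$(\theta,z)$ in place of $(w,z)$ turns $H^{-1}(c)$ into a principal circle bundle
$P_c\to M_c$. The coordinate $\theta\otimes z$ identifies a neighborhood of $C$
in $M_c$ with a neighborhood of the zero section of $N^-\otimes N^+$, and
$\omega_c$ is the standard form there. Thus $(M_c,\omega_c)$ is a smooth
symplectic manifold containing $Z_c$ as a symplectic submanifold. The formula
$w=(|z|^2+\epsilon/\pi)^{1/2}\theta$ identifies $P_c$ with $P_{c-\epsilon}$. The
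level $c=1$ is described by reversing the action.

For $|c|<2$, the gradient flow retracts $H^{-1}(c-\epsilon,c+\epsilon)/S^1$ onto
$M_c$. This gives maps $M_t\to M_c$ for $t$ near $c$. Up to homotopy they do not
depend on the metric, and they commute with equivariant diffeomorphisms that
preserve the moment map. We use the following case of the wall-crossing theorem.

\begin{theorem}[\cite{GS}]\label{GS}
If $c=\pm1$ and $|t|<1$, then $M_t$ is a symplectic blow-up of $M_c$ at the points
of $Z_c$, and $M_t\to M_c$ is the blow-down up to homotopy. In all other cases
$M_t\to M_c$ is homotopic to a diffeomorphism under which $\omega_t$ is a
deformation of $\omega_c$. The class $[\omega_t]$ tends to the pull-back of
$[\omega_c]$ as $t\to c$, and $e_\epsilon=e_{-\epsilon}+[Z_0]$.
\end{theorem}

By means of these maps we regard each $H^2(M_t;\Z)$, $|t|<2$, as a sublattice of
$\Lambda=H^2(M_0;\Z)$.

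\subsection{Rational surfaces}

A \emph{del Pezzo surface} $S$ is a Fano surface, and its degree is $d=K^2$, where
$K$ is the canonical class. We only meet $5\le d\le8$. Then $|-K|$ has no base
points. A class $A$ with $(A^2,-K\cdot A)=(-1,1)$ is the class of a $(-1)$-curve,
and one with $(A^2,-K\cdot A)=(0,2)$ is the fiber class of a conic bundle
$S\to\p^1$. Such a bundle has $8-d$ singular fibers, each a pair of $(-1)$-curves.
See \cite[Chapter 8]{D}.

\begin{theorem}\label{rational}
Let $(W,\sigma)$ and $(W',\sigma')$ be symplectic four-manifolds, each deformation
equivalent to a del Pezzo surface of degree $5\le d\le 8$.
\begin{enumerate}
\item[(a)] Every isometry $H^2(W';\Z)\to H^2(W;\Z)$ that respects the first Chern
classes and the symplectic classes is induced by a symplectomorphism $W\to W'$.
\item[(b)] The group of symplectomorphisms of $W$ acting trivially on cohomology
is path connected.
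\end{enumerate}
\end{theorem}

Part (a) is the uniqueness theorem for rational surfaces \cite{Gr,LM,McD2},
together with the realization of the Weyl group by diffeomorphisms; see
\cite[Sections 1 and 2]{KK} and \cite{LW}. Part (b) is
\cite[Theorem 1.1]{LLW} for $d=5$. The other cases were known earlier
\cite{Gr,AM} or are covered by the same proof, as explained in \cite{LLW}.

\section{Fixed point data}\label{secD}

Put $K=-c_1(M_0)$, so that $[\omega_0]=-K$ by \eqref{DH}. For each sign we use the
following notation.
\begin{itemize}
\item $F_\pm\in\Lambda$ is the fiber class of $M_{\pm(2-\epsilon)}\to Z_{\pm2}$.
\item $E_i^\pm\in\Lambda$ are the exceptional classes of the points of $Z_{\pm1}$,
and $E_\pm=\sum_iE_i^\pm$.
\item $a_\pm$ is the area of $Z_{\pm2}$, a positive integer.
\item $B_\pm=\pm e_{\pm\epsilon}\in\Lambda$.
\end{itemize}

\begin{definition}
The \emph{datum} of $M$ is $\D(M)=(\Lambda,K,F_\pm,\{E_i^\pm\},a_\pm)$. Two data are
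\emph{isomorphic} if they have the same $a_\pm$ and some isometry of the lattices
matches $K$, $F_-$, $F_+$ and the two sets $\{E_i^-\}$, $\{E_i^+\}$.
\end{definition}

\begin{lemma}\label{relations}
We have
\begin{equation}\label{key}
-K=2B_\pm+a_\pm F_\pm+E_\pm,\qquad [Z_0]=B_-+B_+.
\end{equation}
The extrema are spheres, $|Z_{-1}|=|Z_1|=m\le3$, and $K^2=8-m$. The area of $Z_0$ is
less than $K^2$. Theorem \ref{rational} applies to every $M_t$ with $|t|<2$.
\end{lemma}

\begin{proof}
For $-2<t<-1$ we have $c_1(M_t)=-K+E_-$. Continuity of \eqref{DH} at $t=-1$ gives
$e_t=-B_--E_-$, so
\[
[\omega_t]=-K+E_-+t(B_-+E_-).
\]
By the standard model this class tends to $a_-F_-$ as $t\to-2$. That is the first
relation for the minus sign, and reversing the action gives it for the plus sign.
The second relation is part of Theorem \ref{GS}.

If $Z_{\pm2}$ has genus $g_\pm$, then $K^2=8(1-g_\pm)-|Z_{\pm1}|$. As
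$K^2=[\omega_0]^2>0$, we get $g_\pm=0$ and $|Z_{-1}|=|Z_1|=m$. Now \eqref{key} gives
\begin{equation}\label{numbers}
B_\pm\cdot F_\pm=B_\pm\cdot E_i^\pm=1,\qquad B_\pm^2=2-a_\pm-m,\qquad
-K\cdot B_\pm=4-a_\pm-m.
\end{equation}
So $Z_0$ has area $8-2m-a_--a_+$. This is nonnegative, whence $m\le3$, and it is
less than $8-m$. Finally, each $M_t$ is deformation equivalent to one of the
Hirzebruch surfaces $\F_0,\F_1$, blown up at no more than three general points.
\end{proof}

The proof also shows that $\D(M)$ determines the sublattices $H^2(M_t;\Z)$ and the
classes $c_1(M_t)$, $[\omega_t]$ and $e_t$. By Theorem \ref{rational}(a), $M_0$ is
symplectomorphic to a del Pezzo surface with a K\"ahler form in the class $-K$.
Next we straighten $Z_0$.

\begin{lemma}\label{spheres}
Let $S$ be a del Pezzo surface of degree $d$ with a K\"ahler form in the class
$-K$. Let $Z\subset S$ be a closed symplectic surface, possibly disconnected, of
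area less than $d$. Then the components of $Z$ are spheres, and $Z$ is Hamiltonian
isotopic to a complex curve. Any two such surfaces in the same homology class are
Hamiltonian isotopic.
\end{lemma}

\begin{proof}
Let $J$ be any compatible almost complex structure, and $C$ a simple $J$-curve with
connected domain and area $n<d$. The Hodge index inequality gives
$C^2\le n^2/d<n$. By the adjunction formula \cite{MS}, $C$ is an embedded sphere
with $C^2=n-2$. Its normal bundle, twisted down at up to $n-1$ points, has degree
at least $-1$. So automatic transversality \cite{HLS} shows that $C$ is regular,
also with up to $n-1$ point constraints. No genericity of $J$ is needed.

Choose a path $J_s$, $s\in[0,1]$, of compatible structures such that $Z$ is
$J_0$-holomorphic and $J_1$ is the complex structure of $S$. The components $C_i$ of
$Z$ are spheres by the above. Let $n_i$ be their areas, and mark $n_i-1$ points on
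$C_i$. For $n<d$, the pairs consisting of $s$ and a $J_s$-sphere of area $n$ with
$n$ marked points form a manifold of dimension $1+2(n-1)+2n<4n$. By Sard's theorem,
a small perturbation of our points therefore achieves the following.
\begin{equation}\label{generic}
\text{For all $s$, a $J_s$-sphere of area $n<d$ contains at most $n-1$ of the points.}
\end{equation}
By regularity, the $C_i$ follow this perturbation through a small isotopy.

Consider the pairs $(s,C)$, where $C$ is a $J_s$-sphere in the class $[C_i]$ through
the points chosen on $C_i$. This space maps to $[0,1]$ by a local diffeomorphism.
It is compact: by \eqref{generic}, a Gromov limit with $r$ distinct simple
components contains at most $n_i-r$ of the points, so $r=1$, and for the same reason
the limit is not multiply covered. Hence $C_i$ extends to a smooth family $C_i^s$
of $J_s$-spheres.

If $C_i^s=C_j^s$ with $i\ne j$, then $C_i^2=C_i\cdot C_j=0$. So $n_i=n_j=2$, and this
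sphere contains two of the points, against \eqref{generic}. Positivity of
intersections now shows that the $C_i^s$ are disjoint. Thus $Z$ is isotopic through
symplectic surfaces to a complex curve.

Homologous complex curves on $S$ are linearly equivalent, and the smooth members of
a linear system form a connected family. It remains to recall that an isotopy of
closed symplectic surfaces is induced by a Hamiltonian isotopy
\cite[Proposition 0.3]{ST}.
\end{proof}

\begin{definition}\label{marking}
A \emph{marking} of a del Pezzo surface $S$ of degree $8-m\ge5$ consists, for each
sign, of a conic bundle with fiber class $F_\pm$, one component $E_i^\pm$ of each of
its $m$ singular fibers, and a positive integer $a_\pm$. We require that the classes
\[
B_\pm=\tfrac12(-K-a_\pm F_\pm-E_\pm)
\]
be integral, and that $|B_-+B_+|$ contain a smooth curve $Z$, possibly empty or
disconnected. The datum of the marked surface is
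$(H^2(S;\Z),K,F_\pm,\{E_i^\pm\},a_\pm)$.
\end{definition}

The identities \eqref{numbers} hold for every marking. Lemmas \ref{relations} and
\ref{spheres} give the following.

\begin{proposition}\label{marked}
The datum $\D(M)$ is isomorphic to the datum of a marked del Pezzo surface.
\end{proposition}

\section{Slices and gluing}\label{secG}

\begin{theorem}\label{unique}
If $M$ and $M'$ are as in Theorem \ref{main} and $\D(M)\cong\D(M')$, then $M$ and $M'$
are equivariantly symplectomorphic.
\end{theorem}

Fix an isomorphism of the data. It identifies $H^2(M_t)$ with $H^2(M_t')$ for all
$|t|<2$, matching the Chern, symplectic and Euler classes. Let $I$ be a relatively
open interval in $[-2,2]$. We call a diffeomorphism
$\Phi:H^{-1}(I)\to H'^{-1}(I)$ \emph{good} if
\begin{itemize}
\item it is equivariant and $H'\circ\Phi=H$,
\item it induces the chosen identification of $H^2(M_t)$ for $t\in I$, $|t|<2$, and
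\item the forms $(1-s)\omega+s\Phi^*\omega'$, $s\in[0,1]$, are nondegenerate.
\end{itemize}
All these forms have moment map $H$. Therefore \emph{at a point that is not fixed,
one of them is nondegenerate exactly when its reduction is}. In particular, away
from the fixed points the third condition does not involve derivatives of $\Phi$
across the levels.

\begin{lemma}\label{local}
Every $c\in[-2,2]$ has a neighborhood over which there is a good map.
\end{lemma}

\begin{proof}
Nondegeneracy is an open condition, so it suffices to check it along $H^{-1}(c)$.

Let $c=\pm2$. The spheres $Z_c$ and $Z_c'$ have area $a_\pm$ and normal bundles of
degree $a_\pm-2$. Take for $\Phi$ a unitary isomorphism of the normal bundles
covering a symplectomorphism $Z_c\to Z_c'$. It is symplectic at the points of $Z_c$.
It respects $F_\pm$ and $e_t$, which span $H^2(M_t;\R)$ for $t$ near $c$. So it is
good near $c$.

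Now let $|c|<2$. Reversing the actions if necessary, we assume $c\ne1$. If $c$ is
regular, then $Z_c$ is empty and the steps concerning it are void.

\emph{The map of reduced spaces.} Theorem \ref{rational}(a) gives a
symplectomorphism $\phi:M_c\to M_c'$ inducing the chosen identification. After a
Hamiltonian isotopy, $\phi(Z_c)=Z_c'$. For $c=0$ this follows from \eqref{key} and
Lemma \ref{spheres}. For $c=-1$ we simply move points, sending the point belonging
to $E_i^-$ to its counterpart.

\emph{The map near the fixed set.} There are unitary isomorphisms
$\psi^\pm:N^\pm\to N'^\pm$ covering $\phi|_{Z_c}$. Indeed, over a sphere $C\subset Z_0$
the unit circle bundle of $N^-$ is $P_0|_C$, and $N^-\otimes N^+$ has degree $C^2$.
So both degrees are determined by the class of $C$. Near $Z_c$, the map
$\psi=\psi^-\oplus\psi^+$ is equivariant, preserves the moment map, and is symplectic
at the points of $Z_c$. It induces $\bar\psi=\psi^-\otimes\psi^+$ on the reduced
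spaces.

Along $Z_c$, the derivatives of $\phi$ and $\bar\psi$ differ by a symplectic
automorphism of the normal bundle of $Z_c$ in $M_c$. The group of these
automorphisms is connected, because $\mathrm{Sp}(4,\R)$ is connected and so is the
space of maps $S^2\to\mathrm{Sp}(2,\R)\simeq S^1$. A path in this group starting at
the identity is the linearized flow of a time-dependent Hamiltonian that vanishes
to second order along $Z_c$. So we may assume that $\phi$ and $\bar\psi$ agree to first
order along $Z_c$. Interpolating in a thin neighborhood of $Z_c$ gives a
diffeomorphism $\phi_1$ that equals $\bar\psi$ near $Z_c$ and is as $C^1$-close to
$\phi$ as we wish. In particular, we can make the forms
$(1-s)\omega_c+s\phi_1^*\omega_c'$ nondegenerate.

\emph{Lifting.} Since $\phi_1$ respects the Euler classes, it lifts to an isomorphism
$P_c\to P_c'$. Near $Z_c$, this lift differs from the one given by $\psi$ by a
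circle-valued function. That function is null-homotopic, as $H^1(Z_c;\Z)=0$, so we
can make the two lifts agree near $Z_c$. We obtain an equivariant map
$f:H^{-1}(c)\to H'^{-1}(c)$ that covers $\phi_1$ and equals $\psi$ near $Z_c$.

Off the fixed sets, choose invariant vector fields $\nu,\nu'$ with
$dH(\nu)=dH'(\nu')=1$ that correspond under $\psi$ near $Z_c$. Let $\Phi=\psi$ near
$Z_c$, and elsewhere extend $f$ along the flows of $\nu$ and $\nu'$. The definitions
agree on the overlap. Over a small interval around $c$ they give an equivariant
diffeomorphism preserving the moment map. The nondegeneracy condition holds on
$Z_c$, where $\Phi^*\omega'=\omega$, and on the rest of $H^{-1}(c)$ by the choice of
$\phi_1$. Finally, $\Phi$ induces the chosen identification at level $c$ and matches
the exceptional classes of the isolated points of $Z_c$. By Section \ref{models} it
induces the chosen identification at all nearby levels.
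\end{proof}

\begin{lemma}\label{glue}
Let $\Phi_1,\Phi_2$ be good maps defined near a regular level $t$. For every small
$\epsilon>0$ there is a good map near that level which equals $\Phi_1$ below
$t-\epsilon$ and $\Phi_2$ above $t+\epsilon$.
\end{lemma}

\begin{proof}
For $\tau$ near $t$, identify $P_\tau$ with $P_t$ and $P_\tau'$ with $P_t'$, smoothly in
$\tau$. Let $\U_\tau$ be the set of bundle isomorphisms $P_t\to P_t'$ whose base map
$\phi$ induces the chosen identification and makes the segment from $\omega_\tau$ to
$\phi^*\omega_\tau'$ nondegenerate. A good map is the same thing as a smooth family
$\Phi(\tau)\in\U_\tau$.

We claim that $\U_t$ is path connected. Given an element with base map $\phi$, the
forms $\sigma_s=(1-s)\omega_t+s\phi^*\omega_t'$ are symplectic and cohomologous. Let
$h_s$ be a Moser isotopy, so that $h_s^*\sigma_s=\omega_t$. The segment from $\omega_t$
to $(\phi h_s)^*\omega_t'$ is the pull-back by $h_s$ of the segment from $\sigma_s$ to
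$\sigma_1$, hence is nondegenerate. Thus $\phi h_s$ lifts to a path in $\U_t$, ending
over a symplectomorphism. Any two symplectomorphisms inducing the chosen
identification are joined by a path, by Theorem \ref{rational}(b). Two lifts of the
same base map differ by a map $M_t\to S^1$, which is null-homotopic. This proves the
claim.

Choose a smooth path $\gamma$ in $\U_t$ from $\Phi_1(t)$ to $\Phi_2(t)$. Form the path
that runs along $\Phi_1$ from $t-\epsilon$ to $t$, then along $\gamma$, then along
$\Phi_2$ from $t$ to $t+\epsilon$. For small $\epsilon$, openness and compactness show
that this whole path lies in $\U_\tau$ for every $|\tau-t|\le\epsilon$. Parametrize it
smoothly by $\tau\in[t-\epsilon,t+\epsilon]$, pausing at the two corners and keeping
the original parameter near the ends. This is the required map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
By Lemma \ref{local} and compactness, we can cut $[-2,2]$ at finitely many regular
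values so that a good map exists over a neighborhood of each piece. Lemma
\ref{glue} joins these into a good map $\Phi:M\to M'$. The forms $\omega$ and
$\Phi^*\omega'$ are connected by a segment of invariant symplectic forms, so they have
the same first Chern class. By monotonicity they are cohomologous. The equivariant
Moser theorem completes the proof.
\end{proof}

\section{Fano threefolds with given data}\label{secF}

We use the contraction theorem of Nakano and Fujiki \cite{N,FN}. Suppose that a
smooth divisor in a complex manifold is a $\p^1$-bundle, and that its normal bundle
has degree $-1$ on the fibers. Then the fibers can be contracted to give a complex
manifold, and the contraction is the blow-up along the base of the bundle.

\begin{theorem}\label{exist}
For every marked del Pezzo surface $S$ there is a Fano threefold $X$ with a
holomorphic $\C^*$-action such that $X$, with an $S^1$-invariant K\"ahler form in
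$c_1(X)$, satisfies the hypotheses of Theorem \ref{main} and has the same datum as
$S$.
\end{theorem}

\begin{proof}
\emph{Construction.} The bundle $\p(\mathcal O\oplus\mathcal O(B_-))\to S$ has disjoint
sections $S_-$ and $S_+$ with normal bundles $-B_-$ and $B_-$. Let $\C^*$ act by scaling
the fibers, with orbits running from $S_-$ up to $S_+$. Blow up the copy of $Z$ in
$S_+$. Call the result $\rho:V\to S$, let $R$ be the exceptional divisor, and keep the
names $S_\pm$ for the strict transforms. The normal bundle of $S_\pm$ is now $-B_\pm$.
The action is semifree, and its fixed set consists of $S_-$, $S_+$ and a copy of $Z$
formed by the nodes of the fibers. We have
\[
-K_V\sim-\rho^*K+S_-+S_+,\qquad
S_-+\rho^*B_-\sim S_++R,\qquad S_++\rho^*B_+\sim S_-+(\rho^*Z-R).
\]
In particular,
\begin{equation}\label{move}
\text{$S_\pm+\rho^*B_\pm$ is linearly equivalent to an effective divisor disjoint from $S_\pm$.}
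\end{equation}

Since $B_\pm\cdot E_i^\pm=1$, the curve $E_i^\pm\subset S_\pm$ has normal bundle
$\mathcal O(-1)^{\oplus2}$ in $V$. Blow up these $2m$ curves to get $\wt V$, and write
$\rho$ also for $\wt V\to S$. Let $\wt S_\pm$ be the strict transforms, $Q_i^\pm$ the
exceptional divisors, and $Q_\pm=\sum_iQ_i^\pm$. Each $Q_i^\pm$ is a product
$E_i^\pm\times\Gamma_i^\pm$ of two projective lines, with normal bundle
$\mathcal O(-1,-1)$. It meets $\wt S_\pm$ transversally in a curve
$E_i^\pm\times\{\mathrm{pt}\}$.

Contract each $Q_i^\pm$ onto $\Gamma_i^\pm$; this is the Atiyah flop of $E_i^\pm$. The
image $\Sigma_\pm$ of $\wt S_\pm$ is the surface $S$ with the curves $E_i^\pm$ blown down,
and it meets each $\Gamma_i^\pm$ transversally. It is a $\p^1$-bundle over $\p^1$, and its
normal bundle has degree $-B_\pm\cdot F_\pm=-1$ on the fibers. So we can contract
$\Sigma_\pm$ onto a curve $L_\pm\cong\p^1$. We obtain a compact complex manifold $X$ and a
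map $f:\wt V\to X$.

The action permutes the contracted curves, so it descends to $X$. The manifold $X$ is
the union of $Y=V\setminus(S_-\cup S_+)$, the fixed curves $L_\pm$, and the curves
$\Gamma_i^\pm$. The two normal directions of $E_i^\pm$ in $V$ have weights $0$ and $\mp1$.
So $\C^*$ acts on $\Gamma_i^\pm$ by the standard rotation, with one fixed point on $L_\pm$
and another fixed point $p_i^\pm$. Hence the action on $X$ is semifree.

\emph{The Fano property.} The blow-up formula for canonical classes gives
\begin{equation}\label{D1}
D:=-f^*K_X\sim-\rho^*K+2\wt S_-+Q_-+2\wt S_++Q_+.
\end{equation}
Put $A=-K-B_-=B_-+a_-F_-+E_-$. Then $2A$ is the pull-back of $-K_{\Sigma_-}+a_-F_-$. As
$\Sigma_-$ is $\F_0$ or $\F_1$, the class $A$ is pulled back from an ample class on a
Hirzebruch surface, and $|A|$ has no base points. The total transform of $S_-$ is
$\wt S_-+Q_-$. Applying \eqref{move} once and then once more, we find
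\begin{equation}\label{D2}
D\ \sim\ \rho^*A+\wt S_-+T_1\ \sim\ a_-\rho^*F_-+(\rho^*E_--Q_-)+T_2,
\end{equation}
where $T_1,T_2$ are effective and disjoint from $\wt S_-\cup Q_-$. The divisor
$\rho^*E_--Q_-$ is effective. It misses $\wt S_-$, because in $V$ the surfaces
$\rho^{-1}(E_i^-)$ and $S_-$ meet transversally along the curve that was blown up.

By \eqref{D1}, the base locus of $|D|$ lies in the union of the $\wt S_\pm$ and $Q_\pm$.
The first expression in \eqref{D2} shows that it misses $Q_-\setminus\wt S_-$, and the
second that it misses $\wt S_-$. The same argument applies to the plus sign. So $|D|$,
and hence $|-K_X|$, has no base points.

By \eqref{D2} and its analogue for the plus sign, $-K_X$ has degree $1$ on
$\Gamma_i^\pm$ and degree $a_\pm$ on $L_\pm$. Any other irreducible curve in $X$ meets $Y$.
Its strict transform either maps onto a curve in $S$, or comes from a component of a
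fiber of $V\to S$ and so meets some $\wt S_\pm\cup Q_\pm$. In both cases \eqref{D1} shows
that its degree is positive. Since $X$ is the image of a projective manifold, every
positive dimensional subvariety of $X$ contains a curve. Thus the anticanonical map
is finite, $-K_X$ is ample, and $X$ is Fano.

\emph{The datum.} Take an $S^1$-invariant K\"ahler form in $c_1(X)$. The action is
Hamiltonian because $X$ is simply connected, and the gradient flow runs along the
$\C^*$-orbits. A general orbit runs from $L_-$ to $L_+$, so these curves are the extrema.
Their areas are $a_\pm$, and the copy of $Z$ lies at level $0$. Just one nonconstant
orbit has $p_i^-$ as its upper end, so $p_i^-$ has index two and lies at level $-1$.
Likewise $p_i^+$ lies at level $1$.

It follows that the orbits crossing a level $t\in(-1,0)$ are those which, in $V$, start
on $S_-$. So $\rho$ identifies the reduced space $X_t$ holomorphically with $S$. The same
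holds for $t\in(0,1)$, compatibly with the gradient flow. The orbit starting over
$x\in S$ flows down in $X$ to $p_i^-$ if $x\in E_i^-$, and otherwise to the image of $x$
under the conic bundle $S\to L_-$. The upward flow is described in the same way. Hence
$\D(X)$ is the datum of $S$.
\end{proof}

\section{Case I: $F_-=F_+$}\label{secI}

It remains to count the data of marked del Pezzo surfaces. The Hodge index inequality
for $F_-+F_+$ reads $2(F_-\cdot F_+)K^2\le16$. Since $K^2\ge5$, the number $F_-\cdot F_+$ is
$0$ or $1$. If it is $0$, the two conic bundles have the same fibers.

In this section $F_-=F_+=F$. Number the singular fibers so that $E_i^+=E_i^-$ for
$i\le k$ and $E_i^+=F-E_i^-$ for the remaining $l=m-k$ indices.

\begin{theorem}\label{caseI}
There are exactly six data with $F_-=F_+$ and $a_-\le a_+$:
\[
\begin{array}{c|cccccc}
(a_-,a_+)&(1,1)&(2,2)&(1,3)&(1,1)&(1,2)&(1,1)\\
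(k,l)&(0,0)&(0,0)&(0,0)&(1,0)&(0,1)&(0,2)\\ \hline
\text{label in \cite{C2}}&\text{II-2.2}&\text{II-1.3}&\text{II-2.1}&
\text{IV-2-1.2}&\text{IV-2-2.2}&\text{IV-1-1.2}
\end{array}
\]
\end{theorem}

\begin{proof}
By \eqref{numbers}, the classes $F,B_-,E_i^-$ form a basis of the lattice whose
intersection matrix depends only on $a_-$ and $m$. So the invariants $a_\pm,k,l$
determine the datum. We have
\[
B_+=B_-+\tfrac12(a_--a_+-l)F+\sum_{i>k}E_i^-,
\]
and the adjunction formula gives the Euler characteristic
\[
\chi(Z)=4-2B_-\cdot B_+=a_-+a_++2k+l.
\]
Also $Z\cdot F=2$ and $Z\cdot E_i^-\in\{1,2\}$. So $Z$ meets every component of a singular
fiber nonnegatively. A component $C$ of $Z$ satisfies $Z\cdot C=C^2$, so it is neither a
smooth fiber nor part of a singular one. Hence $Z$ has at most two components, and
$a_-+a_++2k+l\in\{2,4\}$. The solutions with $a_-\le a_+$ are those in the table.

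Conversely, given a solution, start with $\F_0$ if $a_-$ is even and with $\F_1$ if $a_-$ is
odd. Blow up $k+l$ general points, let $E_i^-$ be the exceptional curves, and define
$E_i^+$ as above. Then $B_\pm$ are integral. In the first and third columns $S=\F_1$, and
we take for $Z$ a conic, respectively a line together with the exceptional curve. In
the other columns $B_-\cdot B_+=0$, and by \eqref{numbers} each $B_\pm$ is a $(-1)$-curve or
the fiber class of a conic bundle. General members of $|B_-|$ and $|B_+|$ are then
smooth and disjoint, and we take their union.
\end{proof}

\section{Case II: $F_-\cdot F_+=1$}\label{secII}

Now the two conic bundles define a birational morphism $S\to\p^1\times\p^1$. As $S$ has no
curve of square less than $-1$, this is the blow-up of $m$ distinct points, no two on a
fiber of either ruling. Conversely, any $m\le3$ such points give a del Pezzo surface.
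Let $C_i$ be the exceptional curves. After renumbering, $E_i^\pm$ is $C_i$ or $F_\pm-C_i$.
We count the indices $i$ as follows:
\[
\begin{array}{c|cccc}
(E_i^-,E_i^+)&(C_i,C_i)&(F_--C_i,\,C_i)&(C_i,\,F_+-C_i)&(F_--C_i,\,F_+-C_i)\\ \hline
\text{number of indices}&p&q_-&q_+&s\\
\mu_i&2&1&1&0
\end{array}
\]
Here $\mu_i$ is the number of signs for which $E_i^\pm=C_i$. The classes $C_i$ are the only
$(-1)$-classes orthogonal to both $F_-$ and $F_+$. So $a_\pm,p,q_\pm,s$ are invariants of
the datum, and they determine it.

\begin{theorem}\label{caseII}
There are exactly fifteen data with $F_-\cdot F_+=1$ and $a_-\le a_+$. They are listed below
according to the image $\bar Z$ of $Z$ in $\p^1\times\p^1$.
\[
\begin{array}{l|c|c|l}
\bar Z&(p,q_-,q_+,s)&(a_-,a_+)&\text{label in \cite{C2}}\\ \hline
\text{empty}&(0,0,0,0)&(4,4)&\text{I-1}\\
&(0,0,0,1)&(3,3)&\text{III.1}\\
&(0,0,0,2)&(2,2)&\text{III.2}\\
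&(0,0,0,3)&(1,1)&\text{III.3}\\ \hline
\text{a fiber in the class $F_-$}&(0,0,0,0)&(2,4)&\text{II-1.2}\\
&(0,1,0,0)&(1,4)&\text{IV-2-4}\\
&(0,0,1,0)&(2,3)&\text{IV-2-6}\\
&(0,0,0,1)&(1,3)&\text{IV-2-3}\\
&(0,0,1,1)&(1,2)&\text{IV-1-2}\\ \hline
\text{a smooth $(1,1)$-curve}&(0,0,0,0)&(2,2)&\text{II-1.1}\\
&(0,1,0,0)&(1,2)&\text{IV-2-2.1}\\
&(0,1,1,0)&(1,1)&\text{IV-1-1.3}\\
&(0,0,0,1)&(1,1)&\text{IV-2-1.1}\\ \hline
\text{two crossing fibers}&(1,0,0,0)&(2,2)&\text{IV-2-5}\\
&(1,0,0,1)&(1,1)&\text{IV-1-1.1}
\end{array}
\]
\end{theorem}

\begin{proof}
Define $\alpha_\pm$ by $a_\pm=4-2\alpha_\pm-q_\pm-s$. From $-K=2F_-+2F_+-\sum C_i$ we get
\[
B_\pm=(\alpha_\pm-1)F_\pm+F_\mp-\sum_{E_i^\pm=C_i}C_i,\qquad
[Z]=\alpha_-F_-+\alpha_+F_+-\sum_i\mu_iC_i.
\]
So $B_\pm$ is integral exactly when $\alpha_\pm$ is an integer. We have
$\alpha_\pm=Z\cdot F_\mp\ge0$, and $a_\pm\ge1$ forces $\alpha_\pm\le1$. Since
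$Z\cdot C_i=\mu_i\ge0$, no $C_i$ is a component of $Z$. Thus $Z$ is the strict transform of
a curve $\bar Z$ in the class $\alpha_-F_-+\alpha_+F_+$ with multiplicity $\mu_i$ at the
$i$-th point. There are four possibilities.
\begin{enumerate}
\item $\bar Z$ is empty. Then $p=q_\pm=0$ and $a_\pm=4-s$, so $s\le3$.
\item $\bar Z$ is a fiber. Then $p=0$, and $q_-+q_+\le1$ because a fiber contains at most
one of the points. If its class is $F_-$, then $a_-\ge1$ means $q_-+s\le1$. This leaves
five solutions, all with $a_-<a_+$. The class $F_+$ gives their reverses.
\item $\bar Z$ is a smooth $(1,1)$-curve. Then $p=0$, and $a_\pm\ge1$ means $q_\pm+s\le1$.
There are five solutions, four of which have $a_-\le a_+$.
\item $\bar Z$ is a pair of crossing fibers. As $Z$ is smooth, the node is blown up, so
$p=1$. No other point lies on $\bar Z$, so $q_\pm=0$. Finally $a_\pm=2-s$ gives $s\le1$.
\end{enumerate}
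Conversely, for each solution choose $\bar Z$, and blow up its node if it has one,
$q_-+q_+$ general points on it, and $s$ general points off it. No two of these points lie
on a fiber, and the strict transform of $\bar Z$ is smooth. So we obtain a marked del
Pezzo surface with the given invariants.
\end{proof}

\section{Main Theorem}\label{secM}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{marked}, $\D(M)$ is the datum of a marked del Pezzo surface. Theorem
\ref{exist} gives a Fano threefold $X$ with a holomorphic Hamiltonian circle action and
$\D(X)\cong\D(M)$. By Theorem \ref{unique}, $M$ and $X$ are equivariantly
symplectomorphic.

An equivariant symplectomorphism preserves the normalized moment map, and hence the
datum. So the same three results give a bijection between equivariant
symplectomorphism classes and isomorphism classes of data of marked del Pezzo
surfaces. Reversing the action exchanges the signs $+$ and $-$. Theorems \ref{caseI} and
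\ref{caseII} give $6+15=21$ data with $a_-\le a_+$. The thirteen with $a_-=a_+$ are
isomorphic to their own reverses, as the tables show, and the other eight are not.
Hence there are $21$ types up to reversal, and $29$ if an action is distinguished from
its reverse.
\end{proof}

\begin{thebibliography}{ORSW}

\bibitem[AM]{AM} M. Abreu and D. McDuff, \emph{Topology of symplectomorphism groups of
rational ruled surfaces}, J. Amer. Math. Soc. 13 (2000).

\bibitem[C1]{C1} Y. Cho, \emph{Classification of six-dimensional monotone symplectic
manifolds admitting semifree circle actions I}, Internat. J. Math. 30 (2019).

\bibitem[C2]{C2} Y. Cho, \emph{Classification of six dimensional monotone symplectic
manifolds admitting semifree circle actions II}, arXiv:1904.10962.

\bibitem[D]{D} I. Dolgachev, \emph{Classical Algebraic Geometry: A Modern View},
Cambridge University Press, 2012.

\bibitem[FP]{FP} J. Fine and D. Panov, \emph{Circle-invariant fat bundles and symplectic
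Fano 6-manifolds}, J. London Math. Soc. 91 (2015).

\bibitem[FN]{FN} A. Fujiki and S. Nakano, \emph{Supplement to ``On the inverse of
monoidal transformation''}, Publ. RIMS 7 (1971/72), 637--644.

\bibitem[G]{G} E. Gonzalez, \emph{Classifying semi-free Hamiltonian $S^1$-manifolds},
Int. Math. Res. Not. (2011); arXiv:math/0502364.

\bibitem[Gr]{Gr} M. Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds},
Invent. Math. 82 (1985).

\bibitem[GS]{GS} V. Guillemin and S. Sternberg, \emph{Birational equivalence in the
symplectic category}, Invent. Math. 97 (1989).

\bibitem[HLS]{HLS} H. Hofer, V. Lizan and J.-C. Sikorav, \emph{On genericity for
holomorphic curves in four-dimensional almost-complex manifolds}, J. Geom. Anal. 7
(1997).

\bibitem[KK]{KK} Y. Karshon and L. Kessler, \emph{Distinguishing symplectic blowups of
the complex projective plane}, J. Symplectic Geom. 15 (2017); arXiv:1407.5312.

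\bibitem[KW1]{KW1} L. Kessler and N. Wardenski, \emph{On isomorphisms of semi-free
Hamiltonian $S^1$-manifolds and fixed point data}, arXiv:2505.14000.

\bibitem[KW2]{KW2} L. Kessler and N. Wardenski, \emph{On the equivariant cohomological
rigidity of semi-free Hamiltonian circle actions}, arXiv:2509.04890.

\bibitem[LM]{LM} F. Lalonde and D. McDuff, \emph{The classification of ruled symplectic
4-manifolds}, Math. Res. Lett. 3 (1996).

\bibitem[LLW]{LLW} J. Li, T.-J. Li and W. Wu, \emph{The symplectic mapping class group of
$\C P^2\#n\overline{\C P^2}$ with $n\le4$}, Michigan Math. J. 64 (2015); arXiv:1310.7329.

\bibitem[LW]{LW} T.-J. Li and W. Wu, \emph{Lagrangian spheres, symplectic surfaces and
the symplectic mapping class group}, Geom. Topol. 16 (2012).

\bibitem[McD1]{McD1} D. McDuff, \emph{The structure of rational and ruled symplectic
4-manifolds}, J. Amer. Math. Soc. 3 (1990).

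\bibitem[McD2]{McD2} D. McDuff, \emph{From symplectic deformation to isotopy}, in Topics
in Symplectic 4-Manifolds, International Press, 1998; arXiv:dg-ga/9606004.

\bibitem[McD3]{McD3} D. McDuff, \emph{Some 6-dimensional Hamiltonian $S^1$-manifolds},
J. Topol. 2 (2009).

\bibitem[MS]{MS} D. McDuff and D. Salamon, \emph{$J$-holomorphic Curves and Symplectic
Topology}, 2nd ed., Amer. Math. Soc., 2012.

\bibitem[N]{N} S. Nakano, \emph{On the inverse of monoidal transformation}, Publ. RIMS 6
(1970/71), 483--502.

\bibitem[ORSW]{ORSW} G. Occhetta, E. A. Romano, L. E. Sol\'a Conde and J. A.
Wi\'sniewski, \emph{Geometric realizations of birational transformations via
$\C^*$-actions}, arXiv:2205.08190.

\bibitem[ST]{ST} B. Siebert and G. Tian, \emph{On the holomorphicity of genus two
Lefschetz fibrations}, Ann. of Math. 161 (2005), 959--1020.

\end{thebibliography}

\end{document}
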